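\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\SC}{{\mathcal{C}}}
\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SH}{{\mathcal{H}}}
\newcommand{\SI}{{\mathcal{I}}}
\newcommand{\SM}{{\mathcal{M}}}
\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\isom}{\cong}
\newcommand{\too}{\longrightarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of Torelli for Higgs bundles]{A short proof of the
Torelli theorem for the moduli space of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 14C34}

\begin{document}

\begin{abstract}
Biswas and G\'omez proved that a smooth complex projective curve of
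genus at least two is determined by its moduli space of stable traceless
Higgs bundles of rank $n\geq 2$, with fixed determinant of degree prime
to $n$. We give an elementary proof, which relies on no other Torelli
theorem. The critical values of the Hitchin map give a weighted
homogeneous polynomial, and a comparison of two Taylor expansions
extracts from it the projective dual of the $n$-canonical curve.
\end{abstract}

\maketitle

\section{Introduction}

A curve can be reconstructed from its polarized Jacobian, by Torelli's
theorem. Mumford and Newstead \cite{MN}, and Narasimhan and Ramanan
\cite{NR}, deduced that it can also be reconstructed from a moduli space
of stable vector bundles with fixed determinant, when rank and degree
are coprime. From their result Biswas and G\'omez \cite{BG} deduced the
analogue for Higgs bundles. The purpose of this note is to prove that
analogue directly.

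Let $X$ be a connected smooth complex projective curve of genus
$g\geq 2$. A Higgs bundle $(E,\varphi)$ consists of a vector bundle $E$
on $X$ and a homomorphism $\varphi:E\to E\otimes K_X$. It is stable if
$\deg F/\rk F<\deg E/\rk E$ for every $\varphi$-invariant subsheaf $F$
with $0<\rk F<\rk E$. Given a line bundle $\xi$ of degree prime to $n$,
write $\SM^{n,\xi}_X$ for the moduli space of stable Higgs bundles of
rank $n$ with $\det E\isom\xi$ and $\varphi$ of trace zero. For $n=1$
this space is a point, so the hypothesis $n\geq 2$, left implicit in
\cite{BG}, is necessary. The following is \cite[Theorem 1.1]{BG}, except
that the two ranks and the two degrees are not assumed to be equal.

\begin{theorem}
\label{torelli}
Let $X$, $X'$ be connected smooth complex projective curves of genus at
least two, and let $n,n'\geq 2$. Let $\xi$, $\xi'$ be line bundles on
$X$, $X'$ of degrees prime to $n$, $n'$ respectively. If the varieties
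$\SM^{n,\xi}_X$ and $\SM^{n',\xi'}_{X'}$ are isomorphic, then
$X\isom X'$ and $n=n'$.
\end{theorem}

The difficulty is that an isomorphism need not respect the $\CC^*$
action which scales $\varphi$. In \cite{BG} the origin of the Hitchin
space is located by means of Kodaira--Spencer maps, and the moduli space
of vector bundles is then singled out in the nilpotent cone. Biswas,
G\'omez, Hoffmann and Logares \cite[\S 2]{BGHL}, working with trivial
determinant, found a shorter way to single it out. It uses the absence of
vector fields and of $1$-forms on that moduli space, and results of
Laumon and Simpson on the nilpotent cone. Both proofs end by invoking the
Torelli theorem for vector bundles.

We use instead the locus of singular spectral curves, or discriminant,
which was applied to vector bundles in \cite{KP}, \cite{HR} and
\cite{BGM}. The idea of finding the dual variety of $X$ inside the
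discriminant is taken from Biswas, G\'omez and Mu\~noz
\cite[Proposition 4.2]{BGM}, in whose setting the $\CC^*$ action is
given. The closest work is that of Gurjar and Logares \cite{GL} on Higgs
bundles framed along a nonzero divisor. They identify the discriminant
through critical values, and the argument with the ideal of a singular
point in Proposition \ref{critical} is that of
\cite[Proposition 4.3]{GL}. They show that the discriminant is
irreducible and that its general point gives an integral curve with
exactly one singular point, and they recover $X$ as the base of a
birational ruling. In our setting there is no such ruling over $X$ when
$g=n=2$, since the discriminant is then a union of rational surfaces.

The step which appears to be new is Proposition \ref{linear}. Its proof
takes a few lines, and it makes it unnecessary to find the origin, the
$\CC^*$ action, or the birational type of the discriminant. Nor do we
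need to know anything about the general singular spectral curve. Apart
from textbook algebraic geometry, we use only the three basic facts about
the Hitchin map stated in Section 2.

\medskip
\noindent\textbf{Outline of the proof.}
As in \cite{BG}, an isomorphism of moduli spaces induces, through global
functions, an isomorphism $\beta$ of Hitchin spaces. It preserves the
discriminants, since these are the sets of critical values (Section 3).
Let $\delta$ be the equation of the divisorial part of the discriminant,
and $\delta_0$ its restriction to the summand $W=H^0(K_X^n)$. Because $W$
has the largest weight, $\delta_0$ is the \emph{lowest} term of $\delta$
at the origin, and also the \emph{highest} term of $\delta$ on every
translate of $W$. This forces a block of the derivative of $\beta$ to
match the forms $\delta_0$ of the two curves (Section 4). Projective
duality then gives $X\isom X'$ (Section 5).

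\section{Preliminaries}

Put $\SM=\SM^{n,\xi}_X$ and
$$
\SH=\bigoplus_{i=2}^n H^0(K_X^i),\qquad W=H^0(K_X^n)\subset\SH .
$$
The line bundle $K_X^n$ has no base points, and
$\dim W=(2n-1)(g-1)\geq 3$.

Let $S$ be the total space of $K_X$. A local coordinate $z$ on $X$
trivializes $K_X$, and so gives coordinates $(z,y)$ on $S$. For
$s=(s_2,\ldots,s_n)\in\SH$, the spectral curve $X_s\subset S$ is the
subscheme with local equation
$$
f_s(z,y)=y^n+s_2(z)y^{n-2}+\cdots+s_n(z)=0 .
$$
The projection $\pi:X_s\to X$ is finite, and the basis
$1,y,\ldots,y^{n-1}$ gives
\begin{equation}
\label{push}
\pi_*\SO_{X_s}=\SO_X\oplus K_X^{-1}\oplus\cdots\oplus K_X^{-(n-1)} .
\end{equation}
Multiplication by $y$ defines a Higgs field on the direct image of any
coherent sheaf on $X_s$. The Hitchin map $h:\SM\to\SH$ sends
$(E,\varphi)$ to the point $s$ with $\det(y-\varphi)=f_s$.

We use the following standard facts.
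\begin{enumerate}
\item[(a)] The variety $\SM$ is smooth and irreducible, and locally
carries a universal family (\cite{Ni}, \cite{Si}; see also \cite{BGL}).
\item[(b)] The map $h$ is proper \cite[Theorem 6.1]{Ni}.
\item[(c)] If $X_s$ is smooth, then $L\mapsto(\pi_*L,y)$ identifies the
line bundles $L$ on $X_s$ such that $\det\pi_*L\isom\xi$ with the points
of $h^{-1}(s)$. They form a translate of an abelian variety, the Prym
variety, so $h^{-1}(s)$ is nonempty and connected (\cite{Hi},
\cite[\S 3]{BNR}).
\end{enumerate}

Let $Z\subset\SH\times S$ be the set of pairs $(s,p)$ such that $p$ is a
singular point of the scheme $X_s$. It is locally defined by
\begin{equation}
\label{three}
f_s=\frac{\partial f_s}{\partial y}=\frac{\partial f_s}{\partial z}=0 .
\end{equation}
It is finite over $\SH\times X$, hence proper over $\SH$. Its image
$\SD\subset\SH$, the \emph{discriminant}, is therefore closed. For
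$w\in W$ we have $f_w=y^n+w(z)$, and (\ref{three}) becomes
$y=w(z)=w'(z)=0$. Thus $X_w$ has finitely many singular points if
$w\neq 0$, and
$$
\SC:=\SD\cap W=\{w\in W : w\text{ vanishes to order $\geq 2$ at some
point}\}.
$$
By Bertini's theorem $\SC\neq W$, and so $\SD\neq\SH$.

\begin{lemma}
\label{functions}
Pullback by $h$ is an isomorphism $\Gamma(\SH)\to\Gamma(\SM)$ of rings of
regular functions.
\end{lemma}

\begin{proof}
By (a) and (b), $h$ has a Stein factorization
$\SM\to\Spec\Gamma(\SM)\to\SH$, whose middle term is an integral variety
finite over $\SH$. By (c) it has exactly one point over each
$s\notin\SD$. The second map is therefore finite and birational, and it
is an isomorphism because $\SH$ is normal.
\end{proof}

\section{Critical values}

\begin{proposition}
\label{critical}
The set of critical values of $h$ is $\SD$.
\end{proposition}

The critical points will be supplied by the next lemma, in which $X_s$
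may be reducible or nonreduced. The Higgs bundles in it are Hecke
transforms of points of the Hitchin section (compare \cite[\S 4]{HH}).

\begin{lemma}
\label{stable}
Let $s\in\SH$, and let $\SI\subset\SO_{X_s}$ be the ideal sheaf of $c$
distinct points, with $c<n$. Then $(\pi_*\SI,y)$ is a stable Higgs bundle
of degree $-n(n-1)(g-1)-c$, with characteristic polynomial $f_s$.
\end{lemma}

\begin{proof}
The sheaf $E=\pi_*\SI$ has colength $c$ in the vector bundle
(\ref{push}), whose generic fiber is $\CC(X)[y]/(f_s)$. This gives the
degree and the characteristic polynomial. Let $F\subset E$ be an
invariant subsheaf of rank $n-k$, with $0<k<n$, and put
$Q=\pi_*\SO_{X_s}/F$. The generic fiber of $Q$ is a quotient algebra of
$\CC(X)[y]$ of dimension $k$, so it has basis $1,y,\ldots,y^{k-1}$. Hence
the sum of the first $k$ terms of (\ref{push}) injects into $Q$ with
torsion cokernel, and $\deg Q\geq -k(k-1)(g-1)$. Since
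$n(n-1)-k(k-1)=(n-k)(n+k-1)$, we get
$$
\frac{\deg F}{\rk F}\leq -(n+k-1)(g-1)<-(n-1)(g-1)-\frac{c}{n}
=\frac{\deg E}{\rk E},
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{critical}]
Let $s\notin\SD$. By (c), a point of $h^{-1}(s)$ is given by a line
bundle $L$ on $X_s$. For $t$ in a small ball around $s$ the curves $X_t$
form a smooth family, and moving the points of a divisor of $L$ extends
$L$ to a holomorphic family $L_t$. Multiplication by $n$ on the Jacobian
of $X$ is a covering, so there is a holomorphic family of line bundles
$\eta_t$ on $X$ with $\eta_s=\SO_X$ and
$\det(\pi_*L_t)\otimes\eta_t^n\isom\xi$. Then
$t\mapsto((\pi_*L_t)\otimes\eta_t,y)$ is a local section of $h$ through
the given point, and $dh$ is surjective there.

Now let $s\in\SD$, and let $p$ be a singular point of $X_s$, lying over
$x\in X$. As $n$ does not divide $\deg\xi$, there is an integer $c$ with
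$0<c<n$ and $c\equiv-\deg\xi\pmod n$. Let $\SI$ be the ideal sheaf of $c$
distinct points of $X_s$, one of which is $p$. By Lemma \ref{stable},
$\deg\pi_*\SI\equiv\deg\xi\pmod n$, and tensoring $(\pi_*\SI,y)$ with a
suitable line bundle gives a point $(E,\varphi)$ of $h^{-1}(s)$.

Choose $z$ centered at $x$ and write $p=(0,a)$. Then
$$
\operatorname{coker}(a-\varphi(x))\;\isom\;\SI/(z,y-a)\SI
\;=\;\mathfrak{m}_p/\mathfrak{m}_p^2 ,
$$
the Zariski cotangent space of $X_s$ at $p$. It has dimension two,
because $p$ is singular. So all minors of size $n-1$ of $a-\varphi(x)$
vanish. Up to sign, these minors are the partial derivatives of the
determinant. Applying the chain rule in a local universal family, we see
that the function
$$
\SM\too\CC,\qquad (F,\psi)\longmapsto\det(a-\psi(x)),
$$
has zero differential at $(E,\varphi)$. This function is $\ell\circ h$,
where $\ell(t)=f_t(0,a)$. The function $\ell$ is affine linear on $\SH$,
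and it is not constant because $x$ is not a base point of $K_X^n$. Hence
$dh$ is not surjective at $(E,\varphi)$.
\end{proof}

\section{The discriminant polynomial}

Let $\delta$ be a squarefree polynomial on $\SH$ defining the union of
the components of $\SD$ of codimension one, and put $\delta_0=\delta|_W$.

\begin{lemma}
\label{expansions}
The polynomial $\delta_0$ has zero set $\SC$, and is homogeneous of some
degree $e>0$. For every fixed $b\in\SH$ we have
\begin{align}
\delta(s)&=\delta_0(s_n)+(\text{terms of degree $>e$ in $s$}),
&&s\in\SH,\label{low}\\
\delta(b+w)&=\delta_0(w)+(\text{terms of degree $<e$ in $w$}),
&&w\in W.\label{high}
\end{align}
\end{lemma}

\begin{proof}
The three equations (\ref{three}) show that every component of $Z$ has
dimension at least $\dim\SH-1$. If $0\neq w\in\SC$, the fiber of $Z$ over
$w$ is finite and nonempty. A component of $Z$ meeting this fiber is
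generically finite over its image, so that image is a hypersurface
through $w$ contained in $\SD$. Hence $\delta_0$ vanishes on
$\SC\setminus\{0\}$. This set is nonempty, as $\dim W\geq 3$, so it is
dense in the cone $\SC$. Since $\delta$ has no zeros outside $\SD$, the
zero set of $\delta_0$ is exactly $\SC$. In particular $\delta_0$ is not
constant.

Let $\CC^*$ act on $\SH$ with weight $i$ on $H^0(K_X^i)$. This rescales
the spectral curves along the fibers of $S$, so it preserves $\SD$.
Therefore $\delta$ is weighted homogeneous. It follows that $\delta_0$ is
homogeneous, of degree $e>0$ say, and that $\delta$ has weight $ne$.
A monomial of $\delta(s)-\delta_0(s_n)$ has some degree $j$ in the
coordinates of $W$ and some degree $k>0$ in the other coordinates. The
weights of the latter lie strictly between $0$ and $n$, so
$nj<ne<n(j+k)$. The inequality $j+k>e$ gives (\ref{low}), and $j<e$ gives
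(\ref{high}).
\end{proof}

From now on a prime marks the objects attached to $(X',n',\xi')$.

\begin{proposition}
\label{linear}
Let $\beta:\SH\to\SH'$ be an isomorphism of varieties with
$\beta(\SD)=\SD'$. Then there is a linear map $A:W\to W'$ with
$A^{-1}(\SC')=\SC$.
\end{proposition}

\begin{proof}
The polynomials $\delta$ and $\delta'\circ\beta$ are squarefree and have
the same zeros, so after rescaling $\delta$ they are equal. Put
$b=\beta^{-1}(0)$, and for $w\in W$ let $Aw$ be the component of
$d\beta_b(w)$ in $W'$. Expand the identity
$\delta(b+w)=\delta'(\beta(b+w))$ in powers of $w$, using (\ref{high}) on
the left and (\ref{low}) on the right:
$$
\delta_0(w)+(\text{terms of degree}<e)
\;=\;\delta'_0(Aw)+(\text{terms of degree}>e').
$$
The right side has no terms of degree less than $e'$, and
$\delta_0\neq 0$, so $e\geq e'$. The same argument for $\beta^{-1}$ gives
$e'\geq e$. Comparing the terms of degree $e=e'$, we find
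$\delta_0=\delta'_0\circ A$. Now take zero sets.
\end{proof}

\section{Torelli theorem}

Write $\PP(V)$ for the space of lines in a vector space $V$. The dual
$Y^\vee\subset\PP(V^*)$ of an irreducible closed subvariety
$Y\subsetneq\PP(V)$ is the closure of the set of hyperplanes containing
the tangent space of $Y$ at some smooth point. It is irreducible, and the
biduality theorem states that $(Y^\vee)^\vee=Y$
\cite[Chapter 1, \S 1]{GKZ}.

Let $\iota:X\to\PP(W^*)$ be the $n$-canonical map and $Y$ its image.
Unless $g=n=2$, we have $\deg K_X^n\geq 2g+1$, so $\iota$ is an
embedding. If $g=n=2$, then $Y$ is a smooth conic and $X\to Y$ is the
hyperelliptic double cover. Let $B\subset Y$ be the set of branch points
of $X\to Y$. It is empty in the first case and has six elements in the
second. In both cases the pair $(Y,B)$ determines $X$.

\begin{lemma}
\label{dual}
The duals of the irreducible components of $\PP(\SC)$ are the curve $Y$
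and the points of $B$. Moreover, if $u\in W$ satisfies
$\SC+\CC u=\SC$, then $u=0$.
\end{lemma}

\begin{proof}
A nonzero $w\in W$ has a multiple zero at $x$ if and only if the
hyperplane it defines in $\PP(W^*)$ contains $\iota(x)$ and the image of
$d\iota_x$. If $d\iota_x\neq 0$, this says that the hyperplane is tangent
to $Y$ at $\iota(x)$. If $d\iota_x=0$, it says that the hyperplane passes
through the branch point $\iota(x)$. So the components of $\PP(\SC)$ are
$Y^\vee$ and, when $Y$ is a conic, the six lines dual to the points of
$B$. Biduality gives the first assertion.

If $\SC+\CC u=\SC$, then every tangent space of $\SC$ contains $u$. By
the first assertion the linear form $u$ vanishes on $Y$, that is, the
section $u$ vanishes at every point of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
Let $\alpha:\SM\to\SM'$ be an isomorphism. By Lemma \ref{functions} there
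is an isomorphism $\beta:\SH\to\SH'$ with $\beta\circ h=h'\circ\alpha$.
It matches the critical values of $h$ and $h'$, so $\beta(\SD)=\SD'$ by
Proposition \ref{critical}. Proposition \ref{linear} gives a linear map
$A:W\to W'$ with $A^{-1}(\SC')=\SC$. Then $\SC+\ker A=\SC$, so $A$ is
injective by Lemma \ref{dual}. By symmetry $\dim W=\dim W'$, and hence
$A$ is an isomorphism carrying $\SC$ onto $\SC'$.

By Lemma \ref{dual}, the induced isomorphism $\PP(W^*)\to\PP({W'}^*)$
carries $(Y,B)$ onto $(Y',B')$. Therefore $X\isom X'$. In particular
$g=g'$, and the equality $\dim W=\dim W'$ now gives $n=n'$.
\end{proof}

\end{document}
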